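\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\sym}[1]{\mathrm{Sym}(#1)}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}

\title[EKR theorem for the action on uniform set partitions]
{An Erd\H{o}s-Ko-Rado Theorem for the symmetric group acting on uniform set partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
The symmetric group $\sym{k\ell}$ acts on the partitions of a $k\ell$-set into $\ell$ blocks of size $k$. A set of permutations is intersecting for this action if any two of its members send some partition to the same image. We prove that, for every $k\geq 3$ and all sufficiently large $\ell$, an intersecting set has at most $(k!)^\ell\,\ell!$ elements, and that the only intersecting sets of this size are the cosets of the stabilizers of partitions. The main tool is a spread lemma for random geometric graphs on the circle. It implies that any two sufficiently spread families of permutations contain members whose quotient has no short cycle.
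\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The theorem of Erd\H{o}s, Ko and Rado~\cite{EKR} from 1961 says that, for $n\geq 2k$, no family of pairwise intersecting $k$-subsets of an $n$-set is larger than the family of all $k$-subsets through one point. Versions of this theorem are known for many other objects, and the book~\cite{GM} describes a large number of them. One line of this research asks the same question for permutation groups. Here we answer it for the symmetric group in its action on uniform set partitions with a fixed block size and many blocks.

Let $G$ be a transitive group on a set $\Omega$. A subset $\cF$ of $G$ is \textsl{intersecting} if for all $g,h\in\cF$ there is an $\omega\in\Omega$ with $g(\omega)=h(\omega)$. The cosets of the point stabilizers are intersecting. The group has the \textsl{EKR property} if no intersecting set is larger than these, and the \textsl{strict EKR property} if, in addition, no other intersecting set has the same size. Meagher, Spiga and Tiep~\cite{MST} proved that every $2$-transitive group has the EKR property. This does not extend to primitive groups: Li, Song and Pantangi~\cite{LSP} found primitive groups in which an intersecting set exceeds a stabilizer by an arbitrarily large factor.

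The symmetric group has two standard families of primitive actions, on subsets and on uniform partitions. For the action on points, the EKR property is due to Frankl and Deza~\cite{FD}, and the strict property to Cameron and Ku~\cite{CK} and to Larose and Malvenuto~\cite{LM}. Ellis~\cite{Ellis} proved the strict EKR property for $\sym{n}$ acting on $k$-subsets, for fixed $k$ and large $n$; see~\cite{BMR} for small $k$. The related action on $k$-tuples is treated in~\cite{EFP,KKLS}.

For the second family, let $n=k\ell$ and call a partition of $\{1,\dots,n\}$ into $\ell$ blocks of size $k$ a \textsl{$(k,\ell)$-partition}. Its stabilizer is $\sym{k}\wr\sym{\ell}$, which has order
\[
w_\ell=(k!)^\ell\,\ell!.
\]
The cosets of the stabilizers are the sets
\[
\cC_{\cP,\cQ}=\{g\in\sym{n} : g(\cP)=\cQ\},
\]
where $\cP$ and $\cQ$ are $(k,\ell)$-partitions, and we call these the \textsl{canonical} intersecting sets. (We are concerned with sets of permutations. Intersecting sets of partitions, as in~\cite{MM}, are a different problem.)

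The closest earlier results are for $k=2$. Two permutations that agree on a perfect matching agree on an even number of points, so the bounds of Cameron, Deza and Frankl~\cite{CDF} for restricted intersections apply. Banerjee, Dewan and Mishra~\cite{BDM} recently improved these to $\ee^{n/2+o(n)}w_\ell$ with a weighted ratio bound. For $k\geq3$ this approach is not available, because a permutation that fixes a $(k,\ell)$-partition can have any number of fixed points other than $n-1$. To our knowledge, the EKR property for large $\ell$ has not been decided for any $k\geq3$.

In this paper we prove that $\sym{k\ell}$ has the strict EKR property on the $(k,\ell)$-partitions for every $k\geq3$, once $\ell$ is sufficiently large in terms of $k$ (Theorem~\ref{thm:main}). The proof requires control of all the short cycles of a quotient $g^{-1}h$ in a very sparse set of permutations. We obtain it from a new spread lemma, in which a random geometric graph takes the place of a binomial random set (Theorem~\ref{thm:circle}).

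\section{Overview of Method}\label{sec:overview}

Suppose that $k$ divides $n$. We call a permutation in $\sym{n}$ \textsl{admissible} if it has a collection of cycles, each of length at most $k$, that includes all of its fixed points and has total length divisible by $k$. The collection may be empty. A permutation that fixes a $(k,\ell)$-partition is admissible, since we can take the cycles inside the blocks that it maps to themselves. A set $\cF\subseteq\sym{n}$ is \textsl{admissible} if $g^{-1}h$ is admissible for all $g,h\in\cF$. Every intersecting set is admissible, and this is the only property of intersecting sets that we use. Let $\alpha(\ell)$ be the size of a largest admissible set in $\sym{k\ell}$, with $\alpha(0)=1$.

We identify $g\in\sym{n}$ with the perfect matching with edges $(x,g(x))$ between two disjoint copies $X$ and $Y$ of $\{1,\dots,n\}$. The cycles of $g^{-1}h$ then correspond to the components of the union of $g$ and $h$. A cycle of length $j$ has $j$ edges from each matching, and a fixed point is a common edge.

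A random matching $a$ is \textsl{$R$-spread} if $\Pr(S\subseteq a)\leq R^{-|S|}$ for every set $S$ of edges. The spread lemma of Alweiss, Lovett, Wu and Zhang~\cite{ALWZ}, sharpened by Frankston, Kahn, Narayanan and Park~\cite{FKNP}, produces disjoint members in two spread families. This removes the fixed points of $g^{-1}h$, but not its other short cycles. To remove those as well, we put the vertices at random on a circle. We then look for a $g$ whose edges are all very short, and an $h$ whose edges all advance by about the same small angle. Every cycle of $g^{-1}h$ must then go around the circle, so it is long.

Besides the basic properties of Shannon entropy, we use two standard inequalities. The first is a case of Bonami's hypercontractive inequality~\cite{Bonami}; see also~\cite[Chapter 9]{OD}.

\begin{theorem}\label{thm:bonami}
Let $f$ be the indicator function of a subset of $\{0,1\}^d$ of density $b$, with Fourier-Walsh coefficients $\hat f(S)$. For $0\leq\tau\leq1$,
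\[
\sum_{S\subseteq\{1,\dots,d\}}\tau^{|S|}\hat f(S)^2\leq b^{2/(1+\tau)}.
\]
\end{theorem}

\begin{theorem}[Hoeffding~\cite{Hoeffding}]\label{thm:hoeffding}
If $Z$ is a hypergeometric random variable with $d$ draws, then $\Pr(|Z-\E Z|>t)\leq2\ee^{-2t^2/d}$ for all $t>0$.
\end{theorem}

In Section~\ref{sec:planted} we plant a random matching on the circle. We show that, if no edge can be guessed from the positions, then a small move of each vertex makes the positions uniform. In Section~\ref{sec:spread} we reduce an arbitrary spread matching to this case. The repeated halving used there follows the pattern of~\cite{ALWZ,FKNP}, and a planting argument for the usual spread lemma is given in~\cite{MNSZ}. In Section~\ref{sec:kernels} we study the kernels of an admissible set, using ideas from the $\Delta$-system method of Deza, Erd\H{o}s and Frankl~\cite{DEF} and the spread approximations of Kupavskii and Zakharov~\cite{KZ}. This gives $\alpha(\ell)=(1+o(1))w_\ell$ in Section~\ref{sec:bound}, and the exact result in Section~\ref{sec:exact}. All logarithms are natural.

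\section{Planted Labellings of the Circle}\label{sec:planted}

In this section and the next, $N$ is a sufficiently large integer and $L=\log N$. Matchings are taken in the complete graph on a set $V$ of at most $N$ vertices, and they need not be perfect. Let $\T=\mathbb{R}/\Z$, and let $\|x\|$ be the distance from $x$ to the nearest integer.

\subsection{The planted law}

Let $a$ be a matching and $\Sigma$ a finite set. Give each edge of $a$, and each vertex not covered by $a$, an independent uniform symbol from $\Sigma$, and give both ends of an edge the symbol of that edge. We call the resulting element of $\Sigma^V$ a \textsl{$\Sigma$-labelling planted on $a$}.

Let $M=2^m$ be the power of two with $L^6\leq M<2L^6$, and put $r=M/2-1$. Let $\nu$ be the probability density on $\T$ proportional to $(2+\cos2\pi x)^r$. It is a positive, even trigonometric polynomial of degree $r$. Take a $\Z_M$-labelling $u$ planted on $a$, and define $c\in\T^V$ by
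\begin{equation}\label{eq:planted}
c_z=u_z/M+\xi_z,
\end{equation}
where the $\xi_z$ have density $\nu$ and are independent of each other and of $a$ and $u$. The distribution of $c$ is the \textsl{planted law} of $a$. When $a$ is random, this law includes the randomness of $a$.

\begin{lemma}\label{lem:density}
For a fixed matching $a$, the density of $c$ is $\prod_{xy\in a}\kappa(c_x-c_y)$, where
\[
\kappa(x)=\sum_{|j|\leq r}\hat\nu(j)^2\ee^{2\pi ijx}>0.
\]
With probability at least $1-N^{-1}$, every edge $xy$ of $a$ has $\|c_x-c_y\|\leq2L^{-2}$.
\end{lemma}

\begin{proof}
Since $2r<M$, expanding $\nu$ in its Fourier series gives
\[
\frac1M\sum_{j\in\Z_M}\nu(x-j/M)=1,\qquad
\frac1M\sum_{j\in\Z_M}\nu(x-j/M)\,\nu(y-j/M)=\kappa(x-y).
\]
These are the densities for an uncovered vertex and for an edge, which proves the first claim. For the second, $\nu(0)\leq2r+1\leq M$ and $1-\cos2\pi x\geq8\|x\|^2$. Hence $\nu(x)\leq M\exp(-8r\|x\|^2/3)$, and $\Pr(\|\xi_z\|>L^{-2})\leq M\ee^{-L^2}\leq N^{-2}$ for each $z$.
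\end{proof}

Two probability measures on $\T^V$ are \textsl{$(\delta,\eta)$-close} if they have a coupling $(c,c')$ in which $\max_z\|c_z-c'_z\|\leq\delta$ with probability at least $1-\eta$. This relation is preserved by taking mixtures. By gluing couplings, both parameters add along a chain of measures.

\subsection{Moving to the uniform law}

Next we transport the planted law along the heat flow, a device used by Otto and Villani~\cite{OV} and by Kim and Milman~\cite{KM}. The work lies in bounding the speed of each single coordinate.

\begin{lemma}\label{lem:heat}
Let $a$ be a random matching on $V$ and let $u$ be a $\Z_M$-labelling planted on $a$. Suppose that every edge $e$ satisfies
\begin{equation}\label{eq:hidden}
\Pr\left(\,\Pr(e\in a\mid u)>L^{-10}\,\right)\leq\ee^{-L^2}.
\end{equation}
Then the planted law of $a$ is $(L^{-3},N^{-1})$-close to the uniform law on $\T^V$.
\end{lemma}

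\begin{proof}
Let $c(t)$ be the sum of $c$ from~\eqref{eq:planted} and an independent standard Brownian motion on $\T^V$ at time $t$. By Lemma~\ref{lem:density}, its density is
\begin{equation}\label{eq:rho}
\rho_t(c)=\sum_{a_0}\Pr(a=a_0)\prod_{xy\in a_0}\kappa_t(c_x-c_y),
\end{equation}
where $\kappa_t(x)=\sum_{|j|\leq r}\hat\nu(j)^2\ee^{-4\pi^2j^2t}\ee^{2\pi ijx}$. This density is smooth and positive for $t\geq0$, and it satisfies $\partial_t\rho=\frac12\Delta\rho$.

Fix a vertex $z$. For $y\neq z$, let $\rho^y$ be the part of the sum~\eqref{eq:rho} with $zy\in a_0$, and define
\[
P_y=\frac{\rho^y}{\rho},\qquad\Theta=\sum_{y\neq z}P_y^2,\qquad s=\frac{\partial_z\rho}{\rho}.
\]
Here $P_y$ is the conditional probability that $zy\in a$ given $c(t)$, so $\sum_yP_y\leq1$. Since $a$ and $c(t)$ are independent given $u$,
\[
\Theta\leq\max_yP_y\leq\E\left(\max_y\Pr(zy\in a\mid u)\;\middle|\;c(t)\right).
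\]
Let $q=\lceil L\rceil$ and $\theta=2L^{-10}$. Jensen's inequality and~\eqref{eq:hidden} show, for all $t\geq0$, that
\begin{equation}\label{eq:theta}
\left(\int\Theta^q\rho\right)^{1/q}\leq L^{-10}+\left(N\ee^{-L^2}\right)^{1/q}\leq\theta.
\end{equation}

Put $p=2q$, and let
\[
f(t)=\int s^p\rho,\qquad D(t)=\int s^{p-2}|\nabla s|^2\rho.
\]
Both $\rho$ and $s\rho=\partial_z\rho$ solve the heat equation. Differentiating and then integrating by parts, we get
\begin{equation}\label{eq:dissipation}
f'=\frac12\int\left(ps^{p-1}\Delta(s\rho)-(p-1)s^p\Delta\rho\right)=-\frac{p(p-1)}{2}\,D.
\end{equation}
A term of~\eqref{eq:rho} with $zy\in a_0$ depends on $c_z$ and $c_y$ only through their difference, and a term in which $z$ is uncovered does not depend on $c_z$. Therefore $\partial_z\rho=-\sum_y\partial_y\rho^y$. A second integration by parts gives
\[
f=\int s^{p-1}\partial_z\rho=(p-1)\int s^{p-2}\Big(\sum_yP_y\,\partial_ys\Big)\rho
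\leq(p-1)\int s^{p-2}\,\Theta^{1/2}\,|\nabla s|\,\rho.
\]
By the Cauchy-Schwarz inequality, followed by H\"older's inequality with~\eqref{eq:theta} and~\eqref{eq:dissipation},
\[
f^2\leq(p-1)^2D\int s^{p-2}\Theta\rho\leq-2\theta f'f^{1-2/p}.
\]
So $(f^{-2/p})'\geq1/(p\theta)$ wherever $f>0$. As $f$ is non-increasing, it follows that
\begin{equation}\label{eq:score}
f(t)^{1/p}\leq\sqrt{p\theta/t}\qquad\text{for all }t>0.
\end{equation}

Now let $\phi(0)$ have density $\rho_0$, and let $\phi(t)$ solve $\phi'(t)=-\frac12\nabla\log\rho_t(\phi(t))$. The heat equation is the continuity equation of this smooth vector field, so $\phi(t)$ has density $\rho_t$. By~\eqref{eq:score} and Minkowski's inequality, the distance travelled by coordinate $z$ up to time $L$ has $p$-norm at most
\[
\frac12\int_0^L\sqrt{p\theta/t}\;dt=\sqrt{p\theta L}\leq3L^{-4}.
\]
This distance exceeds $L^{-3}$ with probability at most $(3/L)^p\leq N^{-3}$. Thus $\rho_0$ and $\rho_L$ are $(L^{-3},N^{-2})$-close. Finally, $|\kappa_L-1|\leq M\ee^{-4\pi^2L}\leq N^{-3}$. So $\rho_L\geq1-N^{-2}$ everywhere, and $\rho_L$ is $(0,N^{-2})$-close to the uniform law.
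\end{proof}

\section{A Spread Lemma for the Circle}\label{sec:spread}

For the rest of the paper we set
\[
R=\exp\left((\log L)^3\right)=\exp\left((\log\log N)^3\right).
\]
An $R$-spread matching need not satisfy~\eqref{eq:hidden}. In this section we show that~\eqref{eq:hidden} can be arranged by fixing, on average, at most half of the edges.

To choose these edges we use a finer labelling. Let $Q=2\lceil L^{13}\rceil$, and let $\omega$ be a $\{1,\dots,Q\}^m$-labelling planted on $a$. Let $\pi=(\pi_1,\dots,\pi_m)$ consist of independent maps $\{1,\dots,Q\}\to\{0,1\}$, each chosen uniformly from those that take both values equally often. We identify $\{0,1\}^m$ with $\Z_M$ and apply $\pi$ coordinatewise at every vertex. For each fixed $\pi$, the result $\pi\omega$ is a $\Z_M$-labelling planted on $a$. For $B\subseteq\Z_M^V$ define
\[
\psi_B(\omega)=\Pr{}_{\!\pi}(\pi\omega\in B).
\]
Our first lemma shows that a typical $\omega$ detects the probability of $B$, even when this probability is very small.

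\begin{lemma}\label{lem:fine}
Let $a$ be a fixed matching, and suppose that a $\Z_M$-labelling planted on $a$ lies in $B$ with probability $b\geq\ee^{-2L^2}$. Then $\Pr(\psi_B(\omega)<b/2)\leq L^{-2}$.
\end{lemma}

\begin{proof}
We have $\E\psi_B=b$ and $\E\psi_B^2=\Pr(\pi\omega\in B,\ \pi'\omega\in B)$, where $\pi'$ is an independent copy of $\pi$. The correlation of $\pi_j$ and $\pi_j'$ is
\[
\tau_j=\frac4Q\left|\pi_j^{-1}(1)\cap\pi_j'^{-1}(1)\right|-1.
\]
Let $\tau=L^{-5}$. By Theorem~\ref{thm:hoeffding}, the probability that $|\tau_j|>\tau$ for some $j$ is at most $2m\ee^{-\tau^2Q/4}\leq2m\ee^{-L^3/2}$.

Fix $\pi$ and $\pi'$ with all $|\tau_j|\leq\tau$. Let $d$ be the number of edges of $a$ plus the number of uncovered vertices. We can regard $\pi\omega$ and $\pi'\omega$ as uniform points of $\{0,1\}^{md}$. The $md$ pairs of corresponding bits are independent, and each pair has correlation $\tau_j$ for some $j$. If $f$ is the indicator function of the points that correspond to labellings in $B$, then by Theorem~\ref{thm:bonami}
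\[
\Pr{}_{\!\omega}(\pi\omega\in B,\ \pi'\omega\in B)\leq\sum_S\tau^{|S|}\hat f(S)^2\leq b^{2-2\tau}.
\]
It follows that $\E\psi_B^2/b^2\leq\ee^{4L^{-3}}+2m\ee^{4L^2-L^3/2}\leq1+5L^{-3}$. Chebyshev's inequality bounds the probability in the statement by $20L^{-3}\leq L^{-2}$.
\end{proof}

\begin{lemma}\label{lem:pinning}
Let $a$ be an $R$-spread random matching. The support of $a$ can be divided into classes $A_i$, each with a matching $S_i$ contained in all of its members, so that the following hold.
\begin{enumerate}
\item If $I$ is the index of the class that contains $a$, then $\E|S_I|\leq\frac12\E|a|$.
\item Conditioned on $a\in A_i$, every edge $e\notin S_i$ satisfies~\eqref{eq:hidden}.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $H$ for Shannon entropy. Among the finitely many choices of classes $A_i$ and common submatchings $S_i$, take one that maximizes
\[
\Phi=13\log L\cdot\E|S_I|-H(I\mid\omega).
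\]
A single class with the empty matching has $\Phi=0$, so the maximum is non-negative.

Since $S_I\subseteq a$, we have $\Pr(S_I=S)\leq R^{-|S|}$ for all $S$, and so $H(S_I)\geq\E|S_I|\log R$. The mutual information of $a$ and $\omega$ is
\[
H(\omega)-H(\omega\mid a)\leq|V|\,m\log Q-(|V|-\E|a|)\,m\log Q=\E|a|\,m\log Q.
\]
As $S_I$ is a function of $I$, and $I$ is a function of $a$,
\[
13\log L\cdot\E|S_I|\geq H(I\mid\omega)\geq H(S_I\mid\omega)\geq\E|S_I|\log R-\E|a|\,m\log Q.
\]
The first claim follows, because $m\log Q=O((\log L)^2)$ and $\log R=(\log L)^3$.

Suppose that the second claim fails for a class $A_i$ and an edge $e\notin S_i$. From here on we condition on $a\in A_i$. The set
\[
B=\{u:\Pr(e\in a\mid u)>L^{-10}\}
\]
has probability $\beta>\ee^{-L^2}$. Put $b(a)=\Pr(u\in B\mid a)$. Then
\[
\E\left(b(a)\mathbf{1}_{e\in a}\right)=\Pr(u\in B,\ e\in a)\geq\beta L^{-10}.
\]
The matchings with $b(a)<\beta L^{-10}/2$ contribute at most $\beta L^{-10}/2$ to this expectation. The other values of $b(a)$ are covered by at most $3L^2$ intervals $[b,2b)$ with $\ee^{-2L^2}\leq b\leq1$. So for one such $b$ the set
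\[
G=\{a_0\in A_i:e\in a_0,\ b\leq b(a_0)<2b\}
\]
satisfies
\begin{equation}\label{eq:level}
b\Pr(G)\geq\beta L^{-12}/12.
\end{equation}

Let $\psi=\psi_B+\beta b$. Then $\E\psi\leq2\beta$, and $\log\psi\geq\log(b/2)-L^2$ everywhere. Applying Lemma~\ref{lem:fine} to each member of $G$ shows that $\E(\log\psi\mid G)\geq\log(b/2)-1$. Let $P=\Pr(G\mid\omega)$. By Jensen's inequality,
\[
\E\left(\log(\psi/P)\mid G\right)\leq\log\E(\psi/P\mid G)\leq\log\frac{\E\psi}{\Pr(G)}.
\]
Together with~\eqref{eq:level}, these bounds give
\[
\E\left(\log(1/P)\mid G\right)\leq1+\log\frac{4\beta}{b\Pr(G)}\leq12\log L+5.
\]
The entropy of a bit with mean $P$ is at most $P\log(1/P)+P$. Hence
\[
H(\mathbf{1}_G\mid\omega)\leq(12\log L+6)\Pr(G)<13\log L\cdot\Pr(G).
\]
Now make $G$ a separate class with the matching $S_i\cup\{e\}$, and keep $S_i$ for whatever remains of $A_i$. By the chain rule for entropy and the last inequality, this increases $\Phi$, which is a contradiction.
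\end{proof}

\begin{theorem}\label{thm:circle}
Let $N$ be sufficiently large, $L=\log N$ and $R=\exp((\log L)^3)$. Let $a$ be an $R$-spread random matching on a set $V$ of $N$ vertices, and let $c$ be uniform in $\T^V$. With probability at least $1-N^{-1/2}$, some matching in the support of $a$ has $\|c_x-c_y\|\leq1/L$ for all of its edges $xy$.
\end{theorem}

\begin{proof}
Take the classes from Lemma~\ref{lem:pinning} and condition on $a\in A_i$. The labels of the vertices covered by $S_i$ are then independent of $a$ and of all other labels. So Lemma~\ref{lem:heat} applies to $a\setminus S_i$ on the remaining vertices. Averaging over $i$, we see that the planted law of $a$ is $(L^{-3},N^{-1})$-close to the planted law of $S_I$.

The matching $S_I$ is contained in $a$, so it is also $R$-spread, and we can repeat this step. After $J=\lceil3L\rceil$ steps the expected number of edges is at most $N2^{-J}\leq N^{-1}$. The planted law of the empty matching is uniform. Thus the planted law of $a$ is $(JL^{-3},(J+1)N^{-1})$-close to the uniform law. By Lemma~\ref{lem:density}, for uniform $c$ there is, with probability at least $1-(J+2)N^{-1}$, a matching in the support of $a$ whose edges all have length at most $2L^{-2}+2JL^{-3}\leq1/L$.
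\end{proof}

We now return to permutations. From here on $V=X\cup Y$ and $N=2n$, so $R=n^{o(1)}$.

\begin{corollary}\label{cor:girth}
Fix $s$ and let $n$ be sufficiently large. Let $S$ and $S'$ be matchings between $X$ and $Y$ that are either equal or both of size at most $s$. Let $a\supseteq S$ and $a'\supseteq S'$ be random permutations such that $a\setminus S$ and $a'\setminus S'$ are $R$-spread. Then there are $g$ in the support of $a$ and $h$ in the support of $a'$ such that every cycle of $g^{-1}h$ of length at most $L/6$ has all of its $g$-edges in $S$ and all of its $h$-edges in $S'$.
\end{corollary}

\begin{proof}
Let $c$ be uniform in $\T^V$. Call an edge $(x,y)\in X\times Y$ \textsl{level} if $\|c_y-c_x\|\leq1/L$, and \textsl{rising} if $\|c_y-c_x-3/L\|\leq1/L$. The union of $S$ and $S'$, with common edges doubled, consists of cycles and paths, and the paths have at most $2s$ edges in total. So with probability at least $(2/L)^{2s}$, all the edges of $S$ on these paths are level and all the edges of $S'$ on them are rising.

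Apply Theorem~\ref{thm:circle} to $a\setminus S$ with the labelling $c$, and to $a'\setminus S'$ with the uniform labelling obtained by subtracting $3/L$ on $Y$. Since $(2/L)^{2s}>2N^{-1/2}$, there is a $c$ for which the event above occurs and there are $g$ and $h$ in the two supports with all of $g\setminus S$ level and all of $h\setminus S'$ rising.

Consider a cycle of $g^{-1}h$ of length $j$ that is not one of the cycles formed by $S$ and $S'$. It is disjoint from those cycles, so its $g$-edges are level and its $h$-edges are rising. Summing the differences of the labels around it gives $\|3j/L\|\leq2j/L$. This is impossible for $1\leq j\leq L/6$.
\end{proof}

In particular, taking $S=S'=\emptyset$, the supports of any two $R$-spread random permutations contain members whose quotient has only cycles longer than $L/6$.

\section{Kernels of an Admissible Set}\label{sec:kernels}

Fix $k\geq3$, a real number $\gamma\geq1$ and an integer $C\geq1$; we will choose $C$ in Section~\ref{sec:exact}. We assume that $\ell$ is sufficiently large in terms of these, and implied constants may depend on them. Let $n=k\ell$ and let $\cF\subseteq\sym{n}$ be admissible.

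A matching $S$ is a \textsl{kernel} if there is a random member $a$ of $\cF$ that always contains $S$ and for which $a\setminus S$ is $R$-spread. A kernel with exactly $k$ edges is a \textsl{tile}. A tile is a bijection from some $X'\subseteq X$ to some $Y'\subseteq Y$, and we call the set of edges $X'\times Y'$ its \textsl{box}.

\begin{lemma}\label{lem:kernels}
The size of every kernel is divisible by $k$. If a kernel $S$ with at most $(C+4)k$ edges shares an edge with a tile whose box is $X'\times Y'$, then $S$ contains a bijection from $X'$ to $Y'$.
\end{lemma}

\begin{proof}
For a kernel $S$, apply Corollary~\ref{cor:girth} with $S'=S$. We get $g,h\in\cF$ such that the cycles of $g^{-1}h$ of length at most $k$ are exactly $|S|$ fixed points. As $g^{-1}h$ is admissible, $k$ divides $|S|$.

For the second claim, apply the corollary to the tile $T$ and the kernel $S$, to get $g\supseteq T$ and $h\supseteq S$. Their common edge is a fixed point of $g^{-1}h$, so the collection of cycles in the definition of admissibility is not empty. All the $g$-edges of these cycles lie in $T$, and their number is divisible by $k$. So the cycles use all of $T$. Their $h$-edges lie in $S$ and form a bijection from $X'$ to $Y'$.
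\end{proof}

In particular, all the tiles through an edge have the same box, and there are at most $(k-1)!$ of them. Also, distinct tiles contained in one permutation are disjoint. We call an edge \textsl{deficient} if it lies in fewer than $(k-1)!$ tiles, and we let $d$ be the number of deficient edges. A box is \textsl{full} if all $k!$ of its bijections are tiles, and an edge is \textsl{full} if it lies in a full box. Distinct full boxes have no edge in common.

\begin{lemma}\label{lem:full}
At most $k^2d$ edges are not full.
\end{lemma}

\begin{proof}
Consider the box of a tile, and suppose that no tile with this box has a deficient edge. Then every bijection in the box that shares an edge with one of its tiles is again a tile. Since $k\geq3$, two bijections that differ by a transposition share an edge, so the box is full.

Thus an edge that is not full is either deficient, or lies in the box of a tile with a deficient edge. Each deficient edge determines at most one such box.
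\end{proof}

We say that $\cF$ is \textsl{$\gamma$-large} if
\begin{equation}\label{eq:large}
\frac{\alpha(j)}{w_j}\leq\gamma\,\frac{|\cF|}{w_\ell}\qquad\text{for all }0\leq j<\ell.
\end{equation}
Deleting $jk$ fixed points from an admissible permutation leaves an admissible permutation. So at most $\alpha(\ell-j)$ members of $\cF$ contain a given matching $S$ with $jk$ edges. If $\cF$ is $\gamma$-large, $g$ is uniform in $\cF$ and $j\geq1$, this gives
\begin{equation}\label{eq:restriction}
\Pr(S\subseteq g)\leq\frac{\gamma}{(k!)^j\,\ell(\ell-1)\cdots(\ell-j+1)}\leq\gamma\ell^{-j}.
\end{equation}
The last step uses $\ell(\ell-1)\cdots(\ell-j+1)\geq(\ell/\ee)^j$ and $k!>\ee$.

Put $\varepsilon=R^k/\ell=n^{-1+o(1)}$. We call $g\in\cF$ \textsl{ordinary} if each of its edges lies in a kernel $S\subseteq g$ with at most $(C+4)k$ edges. By Lemma~\ref{lem:kernels}, an ordinary permutation with an edge in a full box contains a tile with that box.

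\begin{lemma}\label{lem:estimates}
Let $\cF$ be $\gamma$-large, let $g$ be uniform in $\cF$, and let $e$ be an edge.
\begin{enumerate}
\item The probability that $e\in g$ is at most $\gamma\varepsilon$.
\item The probability that $g$ contains $e$, but no tile through $e$, is at most $\gamma\varepsilon^2$.
\item The probability that $g$ contains a given set of more than $k$ edges is at most $\gamma\varepsilon^2$.
\item The probability that $g$ is not ordinary is at most $n^{-C-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $j\geq1$. Suppose that all members of $\cB\subseteq\cF$ contain a set $S_0$ of edges, and that none of them contains a kernel $S\supseteq S_0$ with fewer than $jk$ edges. We claim that $|\cB|\leq\gamma\varepsilon^j|\cF|$.

We may assume that $\cB$ is not empty. Let $\cB(S)$ be the set of members of $\cB$ that contain $S$, and choose $S\supseteq S_0$ to maximize $R^{|S|}|\cB(S)|$. By maximality, if $a$ is uniform in $\cB(S)$ then $a\setminus S$ is $R$-spread. So $S$ is a kernel, and $|S|=ik$ for some $i\geq j$. By~\eqref{eq:restriction},
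\[
|\cB|\leq R^{ik}|\cB(S)|\leq\gamma\varepsilon^i|\cF|\leq\gamma\varepsilon^j|\cF|,
\]
as claimed.

The first two statements are the cases $j=1$ and $j=2$ with $S_0=\{e\}$. The third is the case $j=2$ with $S_0$ the given set. For the fourth, take $j=C+4$ and $S_0=\{e\}$, and sum over the $n^2$ edges.
\end{proof}

\section{A Bound on the Size of an Admissible Set}\label{sec:bound}

Let $\cG$ be the set of all permutations in $\sym{n}$ that are unions of tiles of $\cF$. In this section we compare $\cF$ with $\cG$, and then $\cG$ with a canonical set.

\begin{lemma}\label{lem:tiled}
If $\cF$ is $\gamma$-large, then $|\cF\cap\cG|\geq(1-n^{-1/3})|\cF|$.
\end{lemma}

\begin{proof}
Let $t$ be the number of tiles. Counting incidences between edges and tiles gives $kt\leq(k-1)!\,n^2-d$, so
\begin{equation}\label{eq:tiles}
\frac{t}{k!\,\ell^2}\leq1-\frac{d}{(k-1)!\,n^2}.
\end{equation}
Let $g$ be uniform in $\cF$. By Lemma~\ref{lem:estimates}(2), the expected number of edges of $g$ that lie in no tile contained in $g$ is at most $\gamma\varepsilon^2n^2=n^{o(1)}$. So with probability at least $1/2$, there are at least $\ell-\sqrt\ell$ tiles in $g$. Let $j=\lfloor\sqrt\ell\rfloor$, and consider the expected number of sequences of $j$ distinct tiles in $g$. Bounding it from above with~\eqref{eq:restriction}, we get
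\[
\frac12\left(\ell-2\sqrt\ell\right)^j\leq\frac{\gamma\,t^j}{(k!)^j(\ell-\sqrt\ell)^j}.
\]
Hence $(t/(k!\,\ell^2))^j$ is bounded below by a positive constant, and~\eqref{eq:tiles} gives $d=O(n^2/j)=O(n^{3/2})$.

If $g$ is ordinary, then each of its full edges lies in a tile contained in $g$. By Lemmas~\ref{lem:full} and~\ref{lem:estimates},
\[
\Pr(g\notin\cG)\leq n^{-C-1}+k^2d\,\gamma\varepsilon^2\leq n^{-1/2+o(1)}.\qedhere
\]
\end{proof}

To count $\cG$ we use a random process. For each edge, number the tiles through it with distinct elements of $\{1,\dots,(k-1)!\}$. Start with the empty matching. At each step choose, uniformly and independently, an uncovered $x\in X$, an uncovered $y\in Y$ and a number from $\{1,\dots,(k-1)!\}$. If there is a tile through $(x,y)$ with this number, and it uses only uncovered vertices, add it to the matching. Otherwise the process \textsl{fails}. It \textsl{succeeds} if it places $\ell$ tiles.

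\begin{lemma}\label{lem:process}
The process succeeds with probability $|\cG|/w_\ell$, so $|\cG|\leq w_\ell$. Given that it succeeds, it produces a uniform member of $\cG$, with the tiles in a uniformly random order.
\end{lemma}

\begin{proof}
When $j$ tiles are still to be placed, a given tile on the uncovered vertices is chosen with probability $k/((kj)^2(k-1)!)=1/(k!\,j^2)$. So each member of $\cG$, with each of the $\ell!$ orders of its tiles, occurs with probability $1/(\ell!\,w_\ell)$.
\end{proof}

\begin{corollary}\label{cor:bounded}
The ratio $\alpha(\ell)/w_\ell$ is bounded as a function of $\ell$.
\end{corollary}

\begin{proof}
Otherwise there are arbitrarily large $\ell$ at which the ratio exceeds both $2$ and all of its earlier values. A largest admissible set $\cF$ for such an $\ell$ is $1$-large. Lemmas~\ref{lem:tiled} and~\ref{lem:process} give $(1-n^{-1/3})|\cF|\leq w_\ell$, a contradiction.
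\end{proof}

From now on we let $\gamma$ be the supremum of the ratios $\alpha(j)/w_j$, and we assume that $|\cF|\geq w_\ell$. Then $\cF$ is $\gamma$-large, and Lemmas~\ref{lem:tiled} and~\ref{lem:process} show that
\begin{equation}\label{eq:close}
(1-n^{-1/3})\,w_\ell\leq(1-n^{-1/3})|\cF|\leq|\cF\cap\cG|\leq|\cG|\leq w_\ell.
\end{equation}
In particular $\alpha(\ell)=(1+o(1))w_\ell$.

\begin{lemma}\label{lem:stability}
If $\cF$ is admissible and $|\cF|\geq w_\ell$, then there is a canonical set $\cC$ with $|\cC\setminus\cF|=O(n^{-1/3})\,w_\ell$.
\end{lemma}

\begin{proof}
Let $g\in\cG$ have tiles with boxes $X_i\times Y_i$ for $1\leq i\leq\ell$. Call an edge in $X_i\times Y_j$, where $i=j$ is allowed, \textsl{unsafe} for $g$ if it is deficient, or if the box of the tiles through it is not contained in $(X_i\cup X_j)\times(Y_i\cup Y_j)$. In the second case that box uses a vertex of a further tile of $g$. Let $z(g)$ be the number of unsafe edges, and let $\bar z$ be the mean of $z(g)$ over $\cG$.

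Place the tiles of $g$ in a uniformly random order, and stop when $t$ of them remain, where $2\leq t\leq\ell/2$. For a given unsafe edge, both of its ends are uncovered with probability at least $t^2/(2\ell^2)$. Given this, the further tile (in the second case) has already been placed with probability at least $1/2$. From such a state, the process picks this edge and fails with probability at least $1/((kt)^2(k-1)!)$. So, on average over the order, one step of the process from this state fails with probability at least $z(g)/(4n^2(k-1)!)$.

The probability that the process reaches a state is at least the probability that it reaches that state and later succeeds. By Lemma~\ref{lem:process}, the total probability of failure is therefore at least
\[
\frac{|\cG|}{w_\ell}\cdot\frac{(\lfloor\ell/2\rfloor-1)\,\bar z}{4n^2(k-1)!}.
\]
By~\eqref{eq:close} it is at most $n^{-1/3}$. So $\bar z=O(n^{2/3})$, and $d\leq\bar z=O(n^{2/3})$.

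By Lemma~\ref{lem:full} and Lemma~\ref{lem:estimates}(1), the proportion of members of $\cF$ with an edge that is not full is at most $k^2d\gamma\varepsilon=o(1)$. Using~\eqref{eq:close} and Markov's inequality, we can choose $g\in\cG$ that has only full edges and has $z(g)=O(n^{2/3})$. Its boxes $X_i\times Y_i$ are all full.

Suppose that $i\neq j$ and that $X_i\times Y_j$ contains a full edge that is not unsafe. Let $X'\times Y'$ be the full box through this edge. It lies in $(X_i\cup X_j)\times(Y_i\cup Y_j)$, and it is disjoint from $X_i\times Y_i$ and $X_j\times Y_j$. As $X'$ meets $X_i$, we must have $Y'=Y_j$, and then $X'=X_i$. So all but $z(g)+k^2d=O(n^{2/3})$ of the sets $X_i\times Y_j$ are full boxes.

Let $\cC$ be the canonical set for the partitions $\{X_1,\dots,X_\ell\}$ and $\{Y_1,\dots,Y_\ell\}$. A uniform member of $\cC$ maps $X_i$ to $Y_j$ with probability $1/\ell$, so $|\cC\setminus\cG|=O(n^{-1/3})\,w_\ell$. Finally, $|\cG\setminus\cF|\leq n^{-1/3}w_\ell$ by~\eqref{eq:close}.
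\end{proof}

\section{Exact Result}\label{sec:exact}

It remains to rule out members of $\cF$ that lie outside $\cC$. We first show that a single such member would exclude a polynomial fraction of $\cC$. This lemma does not depend on the previous sections, and it supplies the constant $C$ of Section~\ref{sec:kernels}.

\begin{lemma}\label{lem:outsider}
There is an integer $C=C(k)\geq1$ such that the following holds for all large $\ell$. If $\cC$ is a canonical set and $g\notin\cC$, then $g^{-1}h$ is not admissible for at least $n^{-C}w_\ell$ members $h$ of $\cC$.
\end{lemma}

\begin{proof}
Number the blocks $X_i$ and $Y_j$ that define $\cC$ so that $0<|g(X_1)\cap Y_1|<k$. Extend the edges of $g$ in $X_1\times Y_1$ to a bijection $T$ from $X_1$ to $Y_1$. For $\sigma\in\sym{\ell}$ fixing $1$, let $\Gamma_\sigma$ be the digraph on $\{1,\dots,\ell\}$ with an arc from $i$ to $i'$ whenever $g(X_{i'})$ meets $Y_{\sigma(i)}$. Loops are allowed, and all in-degrees and out-degrees are at most $k$. Call a vertex other than $1$ \textsl{bad} if it lies on a closed walk of length between $1$ and $k$.

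Suppose that $\Gamma_\sigma$ has no bad vertex. Let $h\in\cC$ contain $T$ and map each $X_i$ to $Y_{\sigma(i)}$. A cycle of $g^{-1}h$ gives a closed walk of the same length in $\Gamma_\sigma$, so every cycle of length at most $k$ lies inside $X_1$. By the choice of $T$, a point of $X_1$ that $g^{-1}h$ maps into $X_1$ is fixed, and there are $|g(X_1)\cap Y_1|$ such points. Thus $g^{-1}h$ is not admissible.

Next we count these $\sigma$. A possible directed cycle of length at most $k$, with $j$ vertices other than $1$, can be specified together with the values of $\sigma$ on its vertices in $O(\ell^j)$ ways. A uniform $\sigma$ takes these values with probability $O(\ell^{-j})$. So there is an integer $K=K(k)$ such that at least half of all $\sigma$ have at most $K$ bad vertices.

Take such a $\sigma$ with a bad vertex $i$. As $\ell$ is large, there is a vertex $i'\neq1$ that is not bad and has distance more than $k$ from $i$ in the underlying graph. Exchange $\sigma(i)$ and $\sigma(i')$; this exchanges the out-neighbourhoods of $i$ and $i'$. Consider a walk of length between $1$ and $k$ in the new digraph that starts and ends in $\{i,i'\}$ and avoids this set in between. If it starts at $i$, it gives an old walk of the same length from $i'$ to $i$ or to $i'$, and neither exists. If it starts and ends at $i'$, it gives an old walk from $i$ to $i'$, which does not exist either. So no closed walk of length at most $k$ in the new digraph visits $i$ or $i'$, and the number of bad vertices has dropped.

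Hence at least half of all $\sigma$ are within $K$ transpositions of one with no bad vertex, and the proportion with no bad vertex is at least $\ell^{-2K}/2$. The proportion of members of $\cC$ that contain $T$ is $1/(k!\,\ell)$, and they are divided equally among the $\sigma$. We can take $C=2K+2$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $k\geq3$, and let $\ell$ be sufficiently large in terms of $k$. If $\cF\subseteq\sym{k\ell}$ is intersecting for the action on the $(k,\ell)$-partitions, then
\[
|\cF|\leq(k!)^\ell\,\ell!.
\]
Equality holds if and only if $\cF=\cC_{\cP,\cQ}$ for some $(k,\ell)$-partitions $\cP$ and $\cQ$. The same conclusions hold for every admissible set.
\end{theorem}

\begin{proof}
Let $\cF$ be admissible with $|\cF|\geq w_\ell$, and take $C$ from Lemma~\ref{lem:outsider}. Let $\cC$ be the canonical set from Lemma~\ref{lem:stability}, with blocks $X_i$ and $Y_j$, and put
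\[
\eta=|\cC\setminus\cF|/w_\ell=O(n^{-1/3}).
\]
It is enough to prove that $\eta<n^{-C}$. Lemma~\ref{lem:outsider} then gives $\cF\subseteq\cC$, and so $\cF=\cC$. Note that $|\cF|\leq2w_\ell$ by~\eqref{eq:close}.

Let $\mu$ be the number of sets $X_i\times Y_j$ that are not full boxes. In each of them choose a bijection $T$ that is not a tile, and an edge $e\in T$. A member of $\cF$ that contains $T$ either contains no tile through $e$, or contains $T\cup T'$ for one of the at most $(k-1)!$ tiles $T'$ through $e$. Since $|T\cup T'|>k$, Lemma~\ref{lem:estimates} shows that only $O(\varepsilon^2w_\ell)$ members of $\cF$ contain $T$. This is less than half of the $w_\ell/(k!\,\ell)$ members of $\cC$ that contain $T$.

Let $h$ be uniform in $\cC$, let $Z$ be the number of chosen bijections contained in $h$, and put $\zeta=\E Z=\mu/(k!\,\ell)$. Then $\E(Z\mathbf{1}_{h\notin\cF})\geq\zeta/2$. Two distinct chosen bijections lie in $h$ with probability at most $1/((k!)^2\ell(\ell-1))$, so $\E Z^2\leq\zeta+2\zeta^2$. The Cauchy-Schwarz inequality gives $\zeta^2/4\leq\eta(\zeta+2\zeta^2)$. Since $\eta\leq1/16$, we get $\zeta\leq8\eta$, and so
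\begin{equation}\label{eq:mu}
\mu=O(\eta\ell).
\end{equation}

Let $E_0$ be the set of the $k^2\mu$ edges in the sets $X_i\times Y_j$ that are not full boxes, and let $g\in\cF\setminus\cC$ be ordinary. At least two of the blocks $X_i$ are not mapped by $g$ onto any $Y_j$. As $g$ is ordinary, all of its edges at these blocks lie in $E_0$, so $g$ has at least $2k$ edges in $E_0$. Take one of them, say $e$. Either $g$ contains no tile through $e$, or it contains a tile through $e$ together with an edge of $E_0$ outside that tile. By Lemma~\ref{lem:estimates} and~\eqref{eq:mu}, and since $\mu\leq\mu^2$,
\[
\frac{|\cF\setminus\cC|}{|\cF|}\leq n^{-C-1}+\gamma\varepsilon^2\left(|E_0|+(k-1)!\,|E_0|^2\right)
\leq n^{-C-1}+O(\eta^2R^{2k}).
\]
On the other hand, $|\cF|\geq|\cC|$ implies that $|\cF\setminus\cC|\geq\eta w_\ell\geq\eta|\cF|/2$. Since $\eta R^{2k}=o(1)$, we conclude that $\eta\leq4n^{-C-1}<n^{-C}$.
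\end{proof}

\section{Further Work}

Theorem~\ref{thm:main} needs $k$ to be fixed and $\ell$ to be large, and we have not estimated how large. It would be interesting to know whether $\sym{k\ell}$ has the EKR property on the $(k,\ell)$-partitions for all $k$ and $\ell$. Our argument requires $R^k$ to be much smaller than $\ell$, so it cannot reach block sizes of order $\log\ell$.

At the other extreme, the case $\ell=2$ is tied to the action on subsets. A permutation that fixes a point and a $(k,2)$-partition also fixes a $(k-1)$-subset of the other $2k-1$ points. So the bound $2(k!)^2$ would follow from the corresponding case of Ellis's conjecture~\cite[Conjecture 1]{Ellis}. Three large blocks would be the natural case to study next.

Theorem~\ref{thm:circle} raises a separate question. If the support of $a$ is the set of all $R$ single edges at one vertex, then an edge of length at most $\delta$ is likely to exist only when $R$ is at least of order $1/\delta$. We do not know whether a spread that is polynomial in $1/\delta$ and $\log N$ is always enough. In our proof, the only superpolynomial cost is the number $Q^m$ of fine labels in Lemma~\ref{lem:pinning}.

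\end{document}
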